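\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\outline}{\medskip\noindent\textbf{Outline of section.} }

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Volume and binary quadratic forms]{The volume of a divisor and minima of binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Filip, Lesieutre and Tosatti that, on a Wehler Calabi--Yau $N$-fold, $\vol(D+sA)$ and $h^0(X,\floor{mD}+A)$ can oscillate between two different powers of $s$ and of $m$.
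To each real number $\theta$ we attach an explicit divisor $D_\theta$, and we compute both quantities, up to bounded factors, from the minimum of the form $q^2+t(q\theta-p)^2$ on $\Z^2$.
The range of the oscillation is then determined by the irrationality exponent of $\theta$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The volume function}
Let $X$ be a smooth complex projective variety of dimension $N$.
The volume
\[
\vol(D)=\limsup_{m\to\infty}\frac{h^0(X,mD)}{m^N/N!}
\]
of a divisor extends to a continuous function on $N^1(X)_\R$, homogeneous of degree $N$ and positive exactly on the big classes \cite[\S2.2.C]{Laz}.
Suppose that $D$ is pseudoeffective of volume zero and that $A$ is ample.
For nef $D$, the function $\vol(D+sA)$ is a polynomial in $s\geq0$ and so vanishes to an integer order at $s=0$.
Lesieutre \cite{Les} found a non-nef example on a Calabi--Yau threefold where the order is $3/2$.
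This left open whether an order of vanishing always exists as a real number, see \cite{McC}.

\subsection{Growth of sections}
There is a parallel question about the function $h^0(X,\floor{mD}+A)$, whose growth Nakayama \cite{Nak} used to define numerical dimensions.
In the example of \cite{Les} it grows like $m^{3/2}$, and one can ask whether it is always comparable to a real power of $m$.
Jiang and Wang \cite{JW} showed that the two questions are closely tied for a large class of Calabi--Yau varieties.

\subsection{The main result}
Filip, Lesieutre and Tosatti answered both questions negatively.
Their examples live on \emph{Wehler $N$-folds}, the general hypersurfaces of multidegree $(2,\dots,2)$ in $(\P^1)^{N+1}$.
We give a new proof of their main theorem.

\begin{theorem}[Oscillation of volume, {\cite[\S1.3]{FLT}}]\label{main}
Let $X$ be a Wehler $N$-fold with $N\geq3$, and let $1\leq\delta\leq N/2$.
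Then $X$ is a smooth Calabi--Yau variety and carries a pseudoeffective $\R$-divisor $D$ of volume zero such that, for all sufficiently ample divisors $A$,
\begin{align*}
\liminf_{s\downarrow0}\frac{\log\vol(D+sA)}{\log s}&=\delta,\\
\limsup_{s\downarrow0}\frac{\log\vol(D+sA)}{\log s}&=\frac N2,\\
\limsup_{m\to\infty}\frac{\log h^0(X,\floor{mD}+A)}{\log m}&=N-\delta,\\
\liminf_{m\to\infty}\frac{\log h^0(X,\floor{mD}+A)}{\log m}&=\frac N2.
\end{align*}
\end{theorem}

Our divisors are explicit.
Let $H_0,\dots,H_N$ be fibers of the $N+1$ projections $X\to\P^1$, and let $H=H_0+\dots+H_N$.
For $\theta\in\R$ and $t\geq1$ set
\begin{gather*}
D_\theta:=(1-\theta)H_0+(\theta^2-\theta)H_1+\theta H_2+(\theta^2-\theta+1)(H_3+\dots+H_N),\\
\lambda_\theta(t):=\min_{(p,q)\in\Z^2\setminus\{0\}}\big(q^2+t(q\theta-p)^2\big).
\end{gather*}
We write $f\asymp g$ when $f/g$ is bounded between two positive constants.

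\begin{theorem}[Volume and sections of $D_\theta$]\label{formula}
Let $X$ be a Wehler $N$-fold with $N\geq3$, let $\theta\in\R$, and let $A$ be a divisor such that $A-10H$ is linearly equivalent to an effective divisor.
Then for all real $t\geq1$,
\[
h^0(X,\floor{tD_\theta}+A)\asymp\vol(tD_\theta+A)\asymp\frac{t^{N-1}}{\lambda_\theta(t)^{N-2}},
\]
with constants independent of $t$.
\end{theorem}

Every sufficiently ample $A$ satisfies the hypothesis.
Theorem~\ref{main} follows by taking $D=D_\theta$, where $\theta$ is any irrational number with irrationality exponent $\mu=(N-2)/(\delta-1)\in[2,\infty]$.

\subsection{Idea of proof}

\subsubsection*{Reduction of forms}
We attach a divisor to each binary quadratic form, in such a way that three of the covering involutions of $X$ act on forms by integral changes of variables.
Reducing a positive definite form then makes its divisor ample, and the sections of an ample divisor are counted by restriction from $(\P^1)^{N+1}$.
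Up to bounded factors, the count depends only on the determinant and the minimum of the form.
The divisor $D_\theta$ is the one attached to $(q\theta-p)^2$.

\subsubsection*{Earlier work}
The proof in \cite{FLT} describes the boundary of the pseudoeffective cone using Coxeter groups, estimates the volume in the cusps of a geometrically finite hyperbolic manifold, and builds $D$ by gluing geodesic segments.
A separate argument, with Kawamata--Viehweg vanishing and the Todd class of $X$, passes from volumes to sections.
Tsai \cite{Tsa} has extended the hyperbolic method to other complete intersections.
None of these steps is needed below.
They do yield a further theorem in \cite{FLT}, about \emph{all} boundary classes, which we do not reprove.

Several of our ingredients are borrowed.
Computing $h^0$ and $\vol$ after moving a class into the nef cone is the strategy of \cite{Les,FLT}, and the three-dimensional space of classes that we use is the one in which the geodesics of \cite[\S4.3]{FLT} are glued.
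Cantat and Oguiso \cite{CO} computed the action of the involutions.
They also pointed out that the group generated by three of them is a congruence subgroup of $\mathrm{PGL}_2(\Z)$, and used a descent similar to ours to study rational boundary points \cite[\S2.2]{CO}.
The reduction algorithm is Selling's \cite{Sel}, see also \cite{Con}.
The link between cusp excursions, short lattice vectors and rational approximation is classical \cite{Sul,Dan}.
What we add is Theorem~\ref{formula}, together with a direct proof that treats sections and volume at once.

\section{Notation and the basic objects}\label{sec:basic}

\outline
We prove the two facts about $X$ that will be used: a symmetry of $h^0$ and $\vol$, and their size on divisors with positive coefficients.

\subsection{Wehler manifolds}
Fix $N\geq3$ and a Wehler $N$-fold $X\subset P:=(\P^1)^{N+1}$.
By Bertini's theorem, adjunction and the Lefschetz theorem, $X$ is a smooth Calabi--Yau variety.
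Let $[u_i:w_i]$ be coordinates on the $i$th factor and take $H_i:=X\cap\{w_i=0\}$.
Since $X$ is general, these are distinct prime divisors.
For $a\in\Z^{N+1}$ write $H_a:=\sum a_iH_i$.

For $\R$-divisors, $E\leq E'$ will mean that $E'-E$ is an effective $\R$-divisor plus the divisor of a rational function.
This implies $\vol(E)\leq\vol(E')$, and also $h^0(X,E)\leq h^0(X,E')$ when $E$ and $E'$ are integral.

\subsection{The involutions}
The next statement follows from \cite[Theorem~3.3]{CO}.
We include the argument.

\begin{proposition}[Symmetry]\label{symmetry}
Let $a\in\Z^{N+1}$, fix an index $i$, and define $a'$ by $a'_i=-a_i$ and $a'_j=a_j+2a_i$ for $j\neq i$.
Then $h^0(X,H_a)=h^0(X,H_{a'})$ and $\vol(H_a)=\vol(H_{a'})$.
\end{proposition}

\begin{proof}
Write the equation of $X$ as $fu_i^2+gu_iw_i+hw_i^2=0$, where $f,g,h$ are general forms of multidegree $(2,\dots,2)$ on the product $Y$ of the other factors.
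The locus $Z=\{f=g=h=0\}$ has codimension $3$ in $Y$, so the complement of $X^\circ:=X\setminus(Z\times\P^1)$ has codimension $2$ in $X$.
The projection $\pi\colon X^\circ\to Y\setminus Z$ is a finite double cover, and its covering involution $\sigma$ is an automorphism of $X^\circ$.
On $X^\circ$ we have $\sigma^*H_j=H_j$ for $j\neq i$.
Since $\pi$ maps $H_i$ isomorphically onto $\{f=0\}$, we also have
\[
H_i+\sigma^*H_i=\pi^*\{f=0\}\sim2\sum_{j\neq i}H_j.
\]
Hence $\sigma^*H_a\sim H_{a'}$ on $X^\circ$.
Sections of line bundles extend across codimension $2$, which gives the equality of $h^0$.
Applying it to the multiples of $a$ gives the equality of volumes.
\end{proof}

\subsection{Counting sections}

\begin{proposition}[Positive coefficients]\label{count}
If $a_0,\dots,a_N$ are positive integers, then
\[
h^0(X,H_a)\asymp\vol(H_a)\asymp M(a):=\frac{a_0\cdots a_N}{\min_ia_i},
\]
with constants depending only on $N$.
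\end{proposition}

\begin{proof}
For $k\geq-1$ we have $h^0(\P^1,\cO(k))=k+1$ and $h^1(\P^1,\cO(k))=0$.
The K\"unneth formula and the exact sequence
\[
0\to\cO_P(a_0-2,\dots,a_N-2)\to\cO_P(a_0,\dots,a_N)\to\cO_X(H_a)\to0
\]
therefore give
\[
h^0(X,H_a)=\prod_{i=0}^N(a_i+1)-\prod_{i=0}^N(a_i-1).
\]
The right side is twice the sum of the $2^N$ products obtained from $a_0\cdots a_N$ by omitting an odd number of factors.
The largest of these is $M(a)$, so
\[
2M(a)\leq h^0(X,H_a)\leq2^{N+1}M(a).
\]
Since $M(ma)=m^NM(a)$, the same bounds hold for $\vol(H_a)/N!$.
\end{proof}

\section{Binary quadratic forms}\label{sec:forms}

\outline
We estimate $h^0$ and $\vol$ for the divisor attached to a positive definite form.
Theorem~\ref{formula} follows by placing $\floor{tD_\theta}+A$ and $tD_\theta+A$ between two such divisors.

\subsection{The divisor of a form}

\subsubsection{Setup}
Let $\Lambda:=\{v\in\Z^3: v_0+v_1+v_2=0\}$, identified with $\Z^2$ by $v=(p,-q,q-p)$.
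For $x=(x_0,x_1,x_2)\in\R^3$ put $\tau(x):=x_0+x_1+x_2$, and define a quadratic form on $\Lambda\otimes\R$ and an $\R$-divisor on $X$ by
\begin{align*}
Q_x(v)&:=x_0v_0^2+x_1v_1^2+x_2v_2^2=x_0p^2+x_1q^2+x_2(q-p)^2,\\
L_x&:=x_0H_0+x_1H_1+x_2H_2+\tau(x)(H_3+\dots+H_N).
\end{align*}
Both depend linearly on $x$.
In the coordinates $(p,q)$ the determinant of the form is
\[
\det Q_x=x_0x_1+x_0x_2+x_1x_2.
\]
For a positive definite form $Q$, let $\min Q$ be its least value on $\Lambda\setminus\{0\}$.

\begin{proposition}[Determinant and minimum control volume]\label{reduction}
If $x_0,x_1,x_2$ are odd integers and $Q_x$ is positive definite, then
\[
h^0(X,L_x)\asymp\vol(L_x)\asymp\frac{(\det Q_x)^{N-1}}{(\min Q_x)^{N-2}},
\]
with constants depending only on $N$.
\end{proposition}

\noindent The parity assumption serves only to keep the coefficients away from zero.

\begin{proof}
Suppose first that some $x_i$ is negative, say $x_0<0$, and set
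\[
x':=(-x_0,\ x_1+2x_0,\ x_2+2x_0).
\]
This is again a triple of odd integers, and $\tau(x')=\tau(x)+2x_0$.
Thus $L_{x'}$ is obtained from $L_x$ by the operation of Proposition~\ref{symmetry} with $i=0$, and the two divisors have the same $h^0$ and the same volume.
On the other hand, the parallelogram law $(v_1-v_2)^2=2v_1^2+2v_2^2-v_0^2$ on $\Lambda$ shows that
\[
Q_{x'}(v)=Q_x(v_1-v_2,\,-v_1,\,v_2).
\]
This substitution is an involution of $\Lambda$.
So $Q_{x'}$ is positive definite, with the same determinant and minimum as $Q_x$, and we may replace $x$ by $x'$.

Each such replacement decreases the integer $\tau(x)$.
This integer stays positive, because $2\tau(x)$ is the sum of the values of $Q_x$ at $(0,1,-1)$, $(1,0,-1)$ and $(1,-1,0)$.
After finitely many steps all $x_i$ are therefore positive, say $x_0\geq x_1\geq x_2\geq1$.

Now $\tau(x)\asymp x_0$ and $\det Q_x\asymp x_0x_1$.
A nonzero vector of $\Lambda$ has at least two nonzero coordinates, so $\min Q_x=Q_x(0,1,-1)=x_1+x_2\asymp x_1$.
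By Proposition~\ref{count}, both $h^0(X,L_x)$ and $\vol(L_x)$ are comparable to
\[
x_0x_1\tau(x)^{N-2}\asymp\frac{(x_0x_1)^{N-1}}{x_1^{N-2}}\asymp\frac{(\det Q_x)^{N-1}}{(\min Q_x)^{N-2}}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{formula}}

\subsubsection{Rounding}
Let $d:=(1-\theta,\ \theta^2-\theta,\ \theta)$, so that
\[
L_d=D_\theta\quad\text{and}\quad Q_d=(q\theta-p)^2.
\]
Since $H$ is ample, we can fix an even integer $k>0$ with $10H\leq A\leq kH$.
Given $t\geq1$, choose odd integers $x_i\in[td_i+1,\,td_i+3]$ and put $y:=x+(k,k,k)$.
All coefficients of $L_x-tD_\theta$ lie in $[1,9]$, and all those of $tD_\theta-\floor{tD_\theta}$ lie in $[0,1)$.
Hence
\begin{equation}\label{sandwich}
L_x\leq\floor{tD_\theta}+A\leq tD_\theta+A\leq L_x+kH\leq L_y.
\end{equation}

\subsubsection{Comparing the forms}
The form $R_t:=q^2+t(q\theta-p)^2$ has determinant $t$ and minimum $\lambda_\theta(t)$.
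Each of $Q_x,Q_y$ can be written as $t(q\theta-p)^2+Q_e$ with $e\in[1,k+3]^3$.
We have $Q_e\asymp Q_{(1,1,1)}\asymp R_1$ on $\R^2\setminus\{0\}$, the last two being fixed positive definite forms.
It follows that
\[
Q_x\asymp Q_y\asymp t(q\theta-p)^2+R_1\asymp R_t\quad\text{on }\R^2\setminus\{0\},
\]
uniformly in $t\geq1$.
In particular $Q_x$ and $Q_y$ are positive definite.
Comparable forms have comparable minima, and also comparable determinants, since the ellipse $\{Q\leq1\}$ has area $\pi/\sqrt{\det Q}$.
So Proposition~\ref{reduction} shows that $h^0$ and $\vol$ of both $L_x$ and $L_y$ are comparable to $t^{N-1}/\lambda_\theta(t)^{N-2}$.
The theorem now follows from \eqref{sandwich}.\qed

\section{Diophantine approximation}\label{sec:dioph}

\outline
We recall how the growth of $\lambda_\theta$ reflects the rational approximations of $\theta$, and deduce Theorem~\ref{main}.

\subsection{The irrationality exponent}

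\subsubsection{Setup}
Let $\theta$ be irrational.
Its \emph{irrationality exponent} $\mu(\theta)\in[2,\infty]$ is the supremum of those $\nu$ for which $|q\theta-p|<q^{1-\nu}$ has integer solutions with $q>0$ arbitrarily large.
We use the following textbook facts \cite{Khi}.
The convergents $p_n/q_n$ of the continued fraction $\theta=[c_0;c_1,c_2,\dots]$ are in lowest terms and satisfy
\begin{equation}\label{convergents}
q_{n+1}=c_{n+1}q_n+q_{n-1},\qquad\frac1{2q_nq_{n+1}}<\left|\theta-\frac{p_n}{q_n}\right|<\frac1{q_nq_{n+1}},
\end{equation}
and every fraction with $|\theta-p/q|<1/(2q^2)$ equals a convergent.

\subsubsection{Prescribing the exponent}\label{prescribe}
These facts give
\[
\mu(\theta)=1+\limsup_{n\to\infty}\frac{\log q_{n+1}}{\log q_n}.
\]
Consequently every $\mu\in[2,\infty]$ is the exponent of some $\theta$, as is well known \cite{Jar}.
Indeed $q_{n+1}\asymp c_{n+1}q_n$, so it suffices to choose recursively $c_{n+1}=\lceil q_n^{\mu-2}\rceil$ if $\mu<\infty$, and $c_{n+1}=q_n^n$ if $\mu=\infty$.

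\begin{proposition}[Growth of the minimum]\label{growth}
For irrational $\theta$ we have
\[
\limsup_{t\to\infty}\frac{\log\lambda_\theta(t)}{\log t}=\frac12
\quad\text{and}\quad
\liminf_{t\to\infty}\frac{\log\lambda_\theta(t)}{\log t}=\frac1{\mu(\theta)},
\]
where $1/\infty=0$.
The same holds if $t$ is restricted to integers.
\end{proposition}

\begin{proof}
Write $\lambda=\lambda_\theta$ and $\mu=\mu(\theta)$.
For $t\geq1$ we have $1\leq\lambda(\floor t)\leq\lambda(t)\leq2\lambda(\floor t)$, so it is enough to treat real $t$.

\smallskip\noindent\emph{The $\limsup$.}
Dirichlet's theorem provides $(p,q)$ with $1\leq q\leq t^{1/4}$ and $|q\theta-p|\leq t^{-1/4}$.
Thus $\lambda(t)\leq2\sqrt t$ for all $t\geq1$.
In the other direction, take $t=q_n^4$ and any $(p,q)\neq0$.
Either $|q|\geq q_n/2$, or $(p,q)$ is not proportional to $(p_n,q_n)$ and then by \eqref{convergents}
\[
|q\theta-p|\geq\frac{|qp_n-pq_n|}{q_n}-\frac{|q|}{q_n^2}\geq\frac1{2q_n}.
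\]
In both cases $R_t(p,q)\geq q_n^2/4$, so $\lambda(t)\geq\sqrt t/4$ for these $t$.

\smallskip\noindent\emph{The $\liminf$.}
If $1<\nu<\mu$, there are solutions of $|q\theta-p|<q^{1-\nu}$ with $q$ arbitrarily large.
For each of them, $t=q^{2\nu}$ satisfies $\lambda(t)\leq2q^2=2t^{1/\nu}$.
So the $\liminf$ is at most $1/\mu$, which settles the case $\mu=\infty$.

If $\nu>\mu$, there is $c\in(0,1]$ such that $|q\theta-p|\geq c|q|^{1-\nu}$ whenever $q\neq0$.
For $0<q^2\leq t^{1/\nu}$ this gives $t(q\theta-p)^2\geq c^2t^{1/\nu}$.
For all other $(p,q)\neq0$ we plainly have $R_t(p,q)\geq t^{1/\nu}$.
Hence $\lambda(t)\geq c^2t^{1/\nu}$ for all $t\geq1$, and the $\liminf$ is at least $1/\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Given $\delta\in[1,N/2]$, use \S\ref{prescribe} to choose an irrational $\theta$ with
\[
\frac1{\mu(\theta)}=\frac{\delta-1}{N-2}\in\left[0,\tfrac12\right].
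\]
Set $D:=D_\theta$, and let $A$ be ample with $A\geq10H$.
By Theorem~\ref{formula} and homogeneity, for $0<s\leq1$ we have
\[
\vol(D+sA)=s^N\vol(s^{-1}D+A)\asymp\frac{s}{\lambda_\theta(1/s)^{N-2}}.
\]
The right side is positive and at most $s$.
Thus $D$ is a limit of big classes, hence pseudoeffective, and $\vol(D)=0$ by continuity.
Taking logarithms here and in Theorem~\ref{formula}, we get
\begin{align*}
\frac{\log\vol(D+sA)}{\log s}&=1+(N-2)\frac{\log\lambda_\theta(1/s)}{\log(1/s)}+o(1)&&\text{as }s\downarrow0,\\
\frac{\log h^0(X,\floor{mD}+A)}{\log m}&=N-1-(N-2)\frac{\log\lambda_\theta(m)}{\log m}+o(1)&&\text{as }m\to\infty.
\end{align*}
By Proposition~\ref{growth}, the first expression has $\liminf$ equal to $\delta$ and $\limsup$ equal to $N/2$.
The second has $\limsup$ equal to $N-\delta$ and $\liminf$ equal to $N/2$.\qed

\subsection{Numerical dimensions}

\begin{remark}[The value of $\kappa_\sigma$]
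Nakayama's $\kappa_\sigma(D)$ is the largest integer $j$ such that $\limsup_m h^0(X,\floor{mD}+A)/m^j>0$ for sufficiently ample $A$.
For the examples with $\delta=1$, the bounds in \cite[\S1.5]{FLT} leave the two possibilities $N-2$ and $N-1$.
For our divisors with $\delta=1$, that is, for Liouville numbers $\theta$, the value is exactly $N-2$.
Indeed Theorem~\ref{main} gives $\kappa_\sigma(D_\theta)\geq N-2$.
Moreover $\lambda_\theta(t)\to\infty$ because $\theta$ is irrational, so $h^0(X,\floor{mD_\theta}+A)=o(m^{N-1})$ by Theorem~\ref{formula}.
\end{remark}

\end{document}
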